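\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts}
\usepackage{amsmath,latexsym}

\newcommand{\bepr}{{\em Proof} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}}

\newcommand{\R}{{\mathbb R}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Compactness by symmetry for the two-dimensional Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
D. Serre proved that entropy solutions of the two-dimensional Burgers equation form a precompact family when their data approximate a bounded measure and have uniformly bounded variation in one direction. We give an elementary proof, which combines a symmetry of the equation with Kru\v{z}kov's contraction and Oleinik's inequality. It shows in addition that an explicit increasing function of the solution has locally bounded variation in space and time.
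\end{abstract}

\bigskip

\paragraph{Notations.} We write $\|\cdot\|_p$ for the $L^p$-norm and $\|\cdot\|_{\cal M}$ for the total mass of a measure~; the domain is the whole physical space unless another one is displayed. A point of space-time is $X=(t,x)$. The gradient in $x$ is $\nabla$ and that in $X$ is $\nabla_X$. The disk of radius $R$ about the origin is $B_R$. Mollifiers are smooth, compactly supported probability densities.

\section{Introduction}

This note is about the Burgers equation in two space variables,
\begin{equation}
\label{eq:B}
\partial_tu+\partial_1\frac{u^2}2+\partial_2\frac{u^3}3=0,\qquad t>0,\,x\in\R^2.
\end{equation}
To attack the Cauchy problem when the datum is a bounded measure $a$, one approximates $a$ by functions $a_m\in L^1\cap L^\infty(\R^2)$ and asks whether the entropy solutions $u_m$ have strong cluster points. The main theorem of Serre's paper \cite[Theorem 6.1]{Ser} says that they do, provided that $\xi\cdot\nabla a_m$ stays bounded in ${\cal M}(\R^2)$ for some unit vector $\xi=(\xi_1,\xi_2)$.

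We derive this theorem from two a priori estimates, which involve the data only through $\sup_m\|\xi\cdot\nabla a_m\|_{\cal M}$.
\begin{quote}
\begin{itemize}
\item The $u_m$ are uniformly bounded away from $t=0$, because they lie between two planar waves~; see Proposition \ref{p:sup}.
\item The functions $F(u_m)$ are bounded in $BV_{\rm loc}((0,\infty)\times\R^2)$, where
\begin{equation}
\label{eq:F}
F(r):=\int_0^r(\xi_2-2\xi_1\sigma)^2\,d\sigma~;
\end{equation}
see Proposition \ref{p:bv}.
\end{itemize}
\end{quote}
As $F$ is strictly increasing, compactness follows at once. The second estimate is a matter of finding three directions of differentiation in space-time. The hypothesis gives the first one. A symmetry of (\ref{eq:B}), which moves the points of the initial plane parallel to $\xi$, gives the second one. The equation itself gives the third.

\paragraph{Earlier proofs.} The argument of \cite{Ser} obtains the $L^\infty$-bound from the dispersive estimate of Serre \& Silvestre \cite{SS}, which rests on Compensated Integrability and a De Giorgi iteration. It then bounds entropy productions, forms positive symmetric tensors, and reduces a Young measure by means of a semi-continuity theorem of De Rosa, Serre \& Tione \cite{RST}. Another route is to combine \cite{SS} with the compactness theorem of Lions, Perthame \& Tadmor \cite{LPT}, which comes from the kinetic formulation and velocity averaging. That route has the merit of requiring no directional regularity, but it does not yield a $BV$-bound. We mention also Tadmor, Rascle \& Bagnerini \cite{TRB}, who treat two-dimensional conservation laws by compensated compactness when some regularity in time is available. Our proof of Serre's theorem uses none of these tools.

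\paragraph{Origin of the method.} The idea of differentiating a scaling symmetry under the $L^1$-contraction is due to B\'enilan \& Crandall \cite{BC}. The invariance of the multi-dimensional Burgers equation under dilations and shifts of $u$ is exploited in \cite{Sil,SS}, and a comparison with a planar wave occurs in the introduction of \cite{SS}. What we add is the observation that the directional bound always provides an integrable planar barrier, and the choice of a family of symmetries adapted to $\xi$. We have not found the resulting $BV$-estimate in the literature.

\paragraph{Plan of the article.} Section \ref{s:tools} lists the classical facts that we use and describes the symmetries. The theorem is stated and proved in Section \ref{s:pbv}. The rest is not needed for that proof: Section \ref{s:pr} deduces the second compactness theorem of \cite{Ser}, and the Appendix justifies the extension to higher dimension which is announced in a comment there.

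\section{The semigroup and its symmetries}\label{s:tools}

\paragraph{Classical facts.} Let us set
$$A(r):=(1,r,r^2)^T,\qquad Q(r,k):={\rm sgn}(r-k)\int_k^rA(\sigma)\,d\sigma.$$
A locally bounded function $u$ is an {\em entropy solution} of (\ref{eq:B}) if ${\rm div}_XQ(u,k)\le0$ in the distributional sense in $\{t>0\}$, for every $k\in\R$. Taking $|k|$ large, one recovers the equation. By Kru\v{z}kov's theorem \cite{Kru}, each $a\in L^\infty(\R^2)$ is the initial value of a unique bounded entropy solution $u\in C([0,\infty);L^1_{\rm loc})$, denoted $u(t)=S_ta$. The following holds, and the same is true in one space variable.
\begin{quote}
\begin{description}
\item[Comparison.] If $a\le a'$, then $S_ta\le S_ta'$. In particular $\|S_ta\|_\infty\le\|a\|_\infty$.
\item[Contraction.] If $|a|,|a'|\le L$, there is a speed $c=c(L)$ such that
\begin{equation}
\label{eq:loc}
\|S_ta-S_ta'\|_{L^1(B_R)}\le\|a-a'\|_{L^1(B_{R+ct})},\qquad\forall R,t>0.
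\end{equation}
In particular $\|S_ta-S_ta'\|_1\le\|a-a'\|_1$.
\end{description}
\end{quote}
Applying the contraction to $a$ and its translates along $\xi$, we have
\begin{equation}
\label{eq:dir}
\|\xi\cdot\nabla S_ta\|_{\cal M}\le\|\xi\cdot\nabla a\|_{\cal M}.
\end{equation}

We also need Oleinik's inequality (\cite{Ole}, or \cite[Section 11.2]{Daf}). If $w$ is a bounded entropy solution of $\partial_tw+\partial_y\varphi(w)=0$, with values in an interval on which $\varphi''\ge1$, then the right-continuous version of $w(t,\cdot)$ satisfies
\begin{equation}
\label{eq:ole}
w(t,y+h)-w(t,y)\le\frac ht\,,\qquad\forall t,h>0,\,\forall y\in\R.
\end{equation}

\paragraph{Symmetries.} Every increasing affine change of the unknown can be compensated by a linear change of the variables.

\begin{lemma}
\label{l:sym}
Let $u$ be an entropy solution of (\ref{eq:B}), $\lambda>0$ and $b\in\R$. Then
$$v(X):=\lambda u(PX)-b,\qquad P:=\begin{pmatrix}\lambda^2&0&0\\ \lambda b&\lambda&0\\ b^2&2b&1\end{pmatrix},$$
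is an entropy solution.
\end{lemma}

\bepr

The matrix $P$ is invertible, preserves $\{t>0\}$ and satisfies $PA(\lambda r-b)=\lambda^2A(r)$. By integration, $Q(\lambda r-b,\lambda k-b)=\lambda^3P^{-1}Q(r,k)$. Hence
$${\rm div}_XQ(v,\lambda k-b)=\lambda^3\left({\rm div}_XQ(u,k)\right)\circ P\le0.$$

\enpr

\section{Data with partial bounded variation}\label{s:pbv}

\begin{thm}
\label{th:main}
Fix $\xi\in S^1$ and a bounded measure $a$ on $\R^2$ whose derivative $\xi\cdot\nabla a$ is a bounded measure. Let $a_m\in L^1\cap L^\infty(\R^2)$ converge narrowly to $a$, with
$$N:=\sup_m\|\xi\cdot\nabla a_m\|_{\cal M}<\infty.$$
Then the solutions $u_m(t):=S_ta_m$ form a precompact sequence in $L^p_{\rm loc}((0,\infty)\times\R^2)$ for every $p\in[1,\infty)$. Each cluster point is an entropy solution of (\ref{eq:B}), and is the limit of a subsequence boundedly almost everywhere on $(\tau,\infty)\times\R^2$, for every $\tau>0$.

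Moreover $F(u_m)$, with $F$ given by (\ref{eq:F}), is bounded in $BV_{\rm loc}((0,\infty)\times\R^2)$.
\end{thm}

\paragraph{Comments.}
\begin{enumerate}
\item Apart from its last sentence, this is Theorem 6.1 of \cite{Ser}. As there, nothing is asserted about the initial trace of the limit.
\item The proof uses neither the convergence of $a_m$ nor a bound on $\|a_m\|_1$.
\item For $\xi=\vec e_2$ we have $F(r)=r$, so the limits themselves are in $BV_{\rm loc}$. This applies to the self-similar data $\delta_{x_1=0}\otimes g$ of \cite{Ser}, when $g\in L^1\cap BV(\R)$.
\end{enumerate}

\subsection{A pointwise bound}

Let $K:=1/|\xi_1|$ if $\xi_1\ne0$, and $K:=0$ otherwise. In both cases, $|\xi_2-2\xi_1r|\ge1$ whenever $|r|\ge K$.

\begin{prop}
\label{p:sup}
If $u_0\in L^1\cap L^\infty(\R^2)$ and $\|\xi\cdot\nabla u_0\|_{\cal M}\le N$, then
$$\|S_tu_0\|_\infty\le K+\sqrt{2N/t}\,,\qquad\forall t>0.$$
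\end{prop}

\bepr

Mollification preserves the hypotheses, so by contraction we may suppose that $u_0$ is smooth. We use the orthonormal coordinates $y=\xi_2x_1-\xi_1x_2$ and $z=\xi\cdot x$. For almost every $y$, the function $z\mapsto u_0$ is integrable, whence
$$\bar u_0(y):=\sup_z|u_0|\le\int_\R|\partial_zu_0|\,dz.$$
Thus $\bar u_0$ is bounded and $\int\bar u_0\,dy\le N$.

Let $w(t,y)$ be the entropy solution of
$$\partial_tw+\partial_y\varphi(w)=0,\qquad\varphi(r):=\xi_2\frac{r^2}2-\xi_1\frac{r^3}3\,,$$
with datum $K+\bar u_0$. As a function of $(t,x)$, it is an entropy solution of (\ref{eq:B}). Comparison and contraction give
$$S_tu_0\le w(t),\qquad w\ge K,\qquad\int_\R(w(t,y)-K)\,dy\le N.$$
On $[K,\infty)$, either $\varphi''\ge1$ or $\varphi''\le-1$, and reversing $y$ reduces the second case to the first. If $w(t,y)=K+\delta$ at some point, then (\ref{eq:ole}) yields $w(t,y-h)-K\ge\delta-h/t$. Integrating over $0<h<\delta t$, we find $\delta^2t/2\le N$. This is the upper bound. The lower bound is obtained in the same way from the datum $-K-\bar u_0$, with $y+h$ in place of $y-h$.

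\enpr

\subsection{A bound on the variation}

\begin{prop}
\label{p:bv}
Let $u(t)=S_tu_0$, where $\|u_0\|_\infty\le L$ and $\|\xi\cdot\nabla u_0\|_{\cal M}\le N$. Let $\Omega=(\tau,T)\times B_R$ with $0<\tau<T$. Then
$$\|\nabla_XF(u)\|_{{\cal M}(\Omega)}\le C(\xi,L,N,\Omega).$$
\end{prop}

\bepr

We call a distribution {\em controlled} if it is a measure on $\Omega$ whose mass is bounded in terms of $\xi,L,N,\Omega$ only~; the letter $C$ stands for any such bound. Consider the vectors
$$U:=(0,\xi_1,\xi_2),\qquad V:=(4\xi_1,\xi_2,0),\qquad W:=V\times U=(\xi_2^2,-4\xi_1\xi_2,4\xi_1^2).$$
Since $W\ne0$, they form a basis of $\R^3$.

\medskip

{\em The direction $U$.} By (\ref{eq:dir}), $U\cdot\nabla_Xu$ is controlled.

\medskip

{\em The direction $V$.} For $0<s\le\frac14$, let $v_s=\lambda u\circ P_s-b$ be the solution given by Lemma \ref{l:sym} with $\lambda=1+2s\xi_1$ and $b=s\xi_2$. It is bounded by $2L+1$, and its initial value is
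$$v_s(0,x)=(1+2s\xi_1)\,u_0(x+2sx_1\xi)-s\xi_2.$$
The point is that $x$ has been moved along $\xi$. For $0\le\sigma\le s$, the map $x\mapsto x+2\sigma x_1\xi$ has Jacobian $1+2\sigma\xi_1\ge\frac12$. Hence for every $\rho>0$,
$$\int_{B_\rho}|u_0(x+2sx_1\xi)-u_0(x)|\,dx\le2\rho\int_0^s\!\!\int_{\R^2}|(\xi\cdot\nabla u_0)(x+2\sigma x_1\xi)|\,dx\,d\sigma\le4\rho Ns$$
if $u_0$ is smooth, and the resulting bound extends to our $u_0$ by mollification. Choosing $\rho=R+c(2L+1)T$, we have $\|v_s(0)-u_0\|_{L^1(B_\rho)}\le Cs$, and (\ref{eq:loc}) gives
\begin{equation}
\label{eq:vs}
\|v_s-u\|_{L^1(\Omega)}\le Cs.
\end{equation}
Now $P_sX=X+s(tV+2x_1U)+O(s^2)$. Transferring the change of variables to the test function, we see that
$$\frac{v_s-u}s\ \stackrel{s\rightarrow0+}\longrightarrow\ 2\xi_1u-\xi_2+(tV+2x_1U)\cdot\nabla_Xu\qquad\hbox{in }{\cal D}'(\Omega).$$
This limit is controlled, because of (\ref{eq:vs}). So are $2\xi_1u-\xi_2$ and $x_1U\cdot\nabla_Xu$. Since $t>\tau$ in $\Omega$, we conclude that $V\cdot\nabla_Xu$ is controlled.

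\medskip

{\em The direction $W$.} For a constant vector $Y$ and $g\in C^1(\R)$, mollifying $u$ shows that
\begin{equation}
\label{eq:chain}
\|Y\cdot\nabla_Xg(u)\|_{{\cal M}(\Omega)}\le\max_{[-L,L]}|g'|\ \|Y\cdot\nabla_Xu\|_{{\cal M}(\Omega)}.
\end{equation}
Thus the derivatives along $U$ and $V$ of any polynomial in $u$ are controlled. The vector $W$ is orthogonal to $U$ and $V$, and
$$W\cdot A(r)=(\xi_2-2\xi_1r)^2=F'(r).$$
The space-time flux therefore decomposes as
$$\left(r,\frac{r^2}2,\frac{r^3}3\right)=G(r)\,U+H(r)\,V+F(r)\,\frac W{|W|^2}\,,$$
where $G,H$ are polynomials that depend only on $\xi$. Equation (\ref{eq:B}) now reads
$$W\cdot\nabla_XF(u)=-|W|^2\left(U\cdot\nabla_XG(u)+V\cdot\nabla_XH(u)\right).$$
The derivatives of $F(u)$ along $U$, $V$ and $W$ are thus all controlled.

\enpr

\subsection{Proof of Theorem \ref{th:main}}

Fix $\tau>0$. By Proposition \ref{p:sup} and (\ref{eq:dir}),
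$$\|u_m(t)\|_\infty\le L:=K+\sqrt{2N/\tau}\,,\qquad\|\xi\cdot\nabla u_m(t)\|_{\cal M}\le N,\qquad\forall t\ge\tau.$$
Proposition \ref{p:bv}, applied to the data $u_m(\tau)$, shows that $F(u_m)$ is bounded in $BV((2\tau,T)\times B_R)$ for all $T>2\tau$ and $R>0$. This space embeds compactly into $L^1$. By a diagonal extraction, every subsequence has a further subsequence along which $F(u_m)$ converges almost everywhere in $(0,\infty)\times\R^2$.

The polynomial $F$ is strictly increasing, hence a homeomorphism of $\R$. So $u_m$ converges almost everywhere along the same subsequence, and boundedly on each set $\{t>\tau\}$. Dominated convergence gives the convergence in $L^p_{\rm loc}$ for finite $p$, and allows us to pass to the limit in the equation and in the inequalities ${\rm div}_XQ(u_m,k)\le0$.

\enpr

\section{Data with partial regularity}\label{s:pr}

The conclusion of Theorem 7.1 of \cite{Ser} contains the dispersive estimate, which we must therefore quote at this point. According to \cite[Theorem 1.1]{SS}, the semigroup of the $n$-dimensional Burgers equation
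\begin{equation}
\label{eq:Bn}
\partial_tu+\partial_1\frac{u^2}2+\cdots+\partial_n\frac{u^{n+1}}{n+1}=0
\end{equation}
satisfies, for $u_0\in L^1\cap L^\infty(\R^n)$,
\begin{equation}
\label{eq:disp}
\|S_tu_0\|_\infty\le c_n\left(t^{-n}\|u_0\|_1\right)^{\frac2{n^2+n+2}}.
\end{equation}

\begin{thm}
\label{th:pr}
Let $\xi\in S^1$ and $a\in{\cal M}(\R^2)$ be such that $\omega(h):=\sup_{|\sigma|\le h}\|a(\cdot+\sigma\xi)-a\|_{\cal M}$ tends to zero with $h$. Let $b_k$ be the mollification of $a$ at scale $1/k$, so that $b_k\rightarrow a$ vaguely. Then a subsequence of $u_k(t):=S_tb_k$ converges, boundedly almost everywhere on compact subsets of $(0,\infty)\times\R^2$, to an entropy solution $u$ of (\ref{eq:B}), and
$$\|u(t)\|_1\le\|a\|_{\cal M},\qquad\|u(t)\|_\infty\le c_2t^{-1/2}\|a\|_{\cal M}^{1/4}.$$
\end{thm}

\bepr

The averages $b_k^h:=\frac1h\int_0^hb_k(\cdot+\sigma\xi)\,d\sigma$ satisfy
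$$\|b_k^h-b_k\|_1\le\omega(h),\qquad\|\xi\cdot\nabla b_k^h\|_1\le\frac{\omega(h)}h\,.$$
Let $\Omega=(\tau,T)\times B_R$ with $\tau>0$. For fixed $h$, the solutions issued from the $b_k^h$ are precompact in $L^1(\Omega)$, by Theorem \ref{th:main} and Comment 2. By contraction, they lie within $T\omega(h)$ of the $u_k$. Hence $(u_k)$ is totally bounded in $L^1(\Omega)$, and a diagonal subsequence converges almost everywhere.

The $u_k$ obey the two stated bounds, by contraction and (\ref{eq:disp}). As before, the limit is an entropy solution. It inherits the bounds for almost every $t$, and for every $t>0$ once we select its weakly continuous version.

\enpr

\appendix

\section{Appendix: higher space dimension}

A comment in \cite{Ser} extends the compactness theorem to (\ref{eq:Bn}), for data of bounded variation in $n-1$ directions. Our symmetry argument is specific to $n=2$. The extension can nevertheless be obtained by a direct computation, which adapts the one-dimensional interaction estimate of Golse \cite{Gol} and Golse \& Perthame \cite{GP}.

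\begin{prop}
Let $\zeta_1,\ldots,\zeta_{n-1}\in\R^n$ be linearly independent. Let $a_m\in L^1\cap L^\infty(\R^n)$ be such that $\|a_m\|_1$ and the $\|\zeta_j\cdot\nabla a_m\|_{\cal M}$ are bounded. Then the conclusions of Theorem \ref{th:main}, except for the $BV$-bound, hold for the corresponding solutions of (\ref{eq:Bn}).
\end{prop}

\bepr

In view of (\ref{eq:disp}), it suffices to prove the precompactness in $L^1_{\rm loc}$, and after a shift in time we may assume that the data are also uniformly bounded. We write $u=u_m$ and $\Sigma=(0,T)\times\R^n$~; constants do not depend on $m$.

Rotate the coordinates so that the $\zeta_j$ span $\{x_1=0\}$. The flux in the direction $x_1$ is then a non-zero polynomial $f$ with $f(0)=f'(0)=0$. Put $q(r)=\int_0^rf'(\sigma)^2d\sigma$. The production of a non-negative convex entropy $\eta$ with $\eta(0)=0$ is a measure of mass at most $\|\eta(u(0))\|_1$. On the range of $u$, $f$ is the difference of two such entropies, $f(r)+\kappa r^2$ and $\kappa r^2$. The derivatives of the fluxes in $x_2,\ldots,x_n$ are estimated as in (\ref{eq:dir}) and (\ref{eq:chain}). Therefore
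$$\mu:=\partial_tu+\partial_1f(u),\qquad\nu:=\partial_tf(u)+\partial_1q(u)$$
are measures of mass at most $C$ on $\Sigma$.

For $h>0$, set $Dz=z(\cdot+h\vec e_1)-z$ and $Iz=\int_0^hz(\cdot+\sigma\vec e_1)\,d\sigma$, so that $\partial_1I=D$. Let $\tilde u,\tilde f,\tilde q,\tilde\mu,\tilde\nu$ be the space-time mollifications of $u,f(u),q(u),\mu,\nu$ at scale $\epsilon$. For $\epsilon<t<T-\epsilon$, we have
$$D\tilde u\,D\tilde q-(D\tilde f)^2=\partial_t(I\tilde u\,D\tilde f)+\partial_1(I\tilde u\,D\tilde q)-I\tilde\mu\,D\tilde f-I\tilde u\,D\tilde\nu.$$
Here $I\tilde u$ is $O(h)$ in $L^\infty$ and $I\tilde\mu$ is $O(h)$ in $L^1$, while $\|D\tilde f(t)\|_1$, $\|D\tilde f(t)\|_\infty$ and the mass of $D\tilde\nu$ are bounded. Integrating, then letting $\epsilon\rightarrow0$, we obtain
$$\int_\Sigma\Delta(u(t,x+h\vec e_1),u(t,x))\,dX\le Ch,$$
where $\Delta(r,s):=(r-s)(q(r)-q(s))-(f(r)-f(s))^2$.

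Since $f'$ is constant on no interval, the Cauchy--Schwarz inequality gives $\Delta(r,s)>0$ for $r\ne s$. On bounded sets we thus have $|r-s|\le\delta+C_\delta\Delta(r,s)$ for every $\delta>0$. The $u_m$ are therefore equicontinuous in $L^1_{\rm loc}$ with respect to translations in $x_1$, as they already are in the other space variables. Hence they are uniformly approximated in $L^1_{\rm loc}$ by their mollifications in $x$. At a fixed scale, the equation shows that these mollifications are uniformly Lipschitz in $(t,x)$, and Ascoli's theorem completes the proof.

\enpr

\end{document}
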